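\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Vv}{\mathbb{V}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Ext}{\operatorname{Ext}}
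\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Htr}{H_{\mathrm{tr}}}

\begin{document}

\title[Effective adjunction for Calabi--Yau fibres]{Effective adjunction for Calabi--Yau fibres without a bound on the polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective adjunction conjecture of Prokhorov and Shokurov predicts that a uniform multiple of the moduli part of an lc-trivial fibration is base-point-free. We prove this for Calabi--Yau fibres of every dimension $d\geq 3$, with no bound on their polarization, away from one explicit divisor. On the Baily--Borel compactification of any generically reduced component of the moduli stack, a power of the Hodge bundle depending only on $d$ is generated, off this divisor, by sections with no other poles. The divisor lies in the closure of the locus where the normalization of the stack is ramified.

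It follows that the conjecture holds for all families of Calabi--Yau varieties with isolated complete intersection singularities. For arbitrary fibrations in Calabi--Yau manifolds it is reduced to a local question about deformation spaces. The boundedness of Calabi--Yau varieties is not assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the ground field is $\Cc$.

The canonical bundle formula attaches to an lc-trivial fibration a moduli part $\Mm$, which records how the fibres vary. Prokhorov and Shokurov predicted that a uniform multiple of it has no base points.

\begin{conj}[{\cite[Conjecture 7.13]{PS09}}]\label{conj:PS}
For every positive integer $d$ and every finite set $\Gamma_0\subset[0,1]\cap\Qq$ there is a positive integer $I$ such that $I\Mm$ is base-point-free for every lc-trivial fibration $(X,B)\to Z$ of relative dimension $d$ whose horizontal boundary has coefficients in $\Gamma_0$.
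\end{conj}

Han, Liu and Xue \cite{HLX23} showed that this is equivalent to Li's version with real coefficients \cite{Li20}. It is known for $d=1$ \cite[Theorem 8.1]{PS09} and for $d=2$ (\cite{ABB23,EFG25}; see \cite[\S4]{FX26}). Two of its consequences were recently proved in all dimensions. The moduli part is semi-ample, by Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT25}, and it has bounded denominators, by OpenAI \cite{OAI26a} and by Hu, Liu and Shen \cite{HLS26}.

Neither result says which multiple is free. For polarized fibres in a bounded family, a uniform multiple can be extracted from \cite{BFMT25}. For abelian and symplectic fibres one can use automorphic forms \cite{Fuj03,EFG25}. Calabi--Yau varieties of dimension at least three escape both methods: they are not known to be bounded, and their period domains are in general not Hermitian symmetric. These are the fibres we study.

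\begin{defn}
A \emph{Calabi--Yau $d$-fold}, $d\geq 3$, is a $d$-dimensional normal projective variety $F$ with canonical singularities such that $\omega_F\cong\Oo_F$ and $H^1(F,\Oo_F)=H^2(F,\Oo_F)=0$.
\end{defn}

Let $\cM_d$ be the moduli stack of polarized Calabi--Yau $d$-folds, of all degrees. Locally at $F$ it is modelled on the Kuranishi space $\Def(F)$. The normalization $\cS$ of a component of $\cM_d$ has a Baily--Borel compactification $T$, on which the Hodge bundle $\lambda$ is an ample $\Qq$-line bundle (Theorem \ref{thm:BB}). The moduli part of a fibration with general fibres in $\cS$ is pulled back from $\lambda$.

\begin{thm}\label{thm:main}
For every $d\geq3$ there is a positive integer $I=I(d)$ with the following property. Let $\cS$ be the normalization of a generically reduced irreducible component of $\cM_d$, and let $T$ be its Baily--Borel compactification. Then $I\lambda$ is Cartier on $T$, and there is an effective Weil divisor $E$ on $T$ such that:
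\begin{enumerate}
\item $|I\lambda+E|$ has no base point outside $\Supp E$;
\item each component of $E$ is the closure of the image of a divisor of $\cS$ along which $\cS\to\cM_d$ is ramified. In particular, $E$ does not pass through the moduli point of any $F$ for which $\Def(F)$ is normal.
\end{enumerate}
\end{thm}

Every component containing a smooth variety is generically reduced, by the Bogomolov--Tian--Todorov theorem. More generally, $\Def(F)$ is smooth whenever $F$ has isolated local complete intersection singularities \cite{Fri25}. This includes all terminal Calabi--Yau threefolds \cite{Nam94}. In the next two statements $I=I(d)$ is the integer of Theorem \ref{thm:main}.

\begin{cor}\label{cor:families}
Let $f\colon X\to Z$ be a flat projective family of Calabi--Yau $d$-folds over a normal projective variety. Suppose that every fibre has a normal Kuranishi space, for instance that every fibre has isolated local complete intersection singularities. Then $(f_*\omega_{X/Z})^{\otimes I}$ is globally generated.
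\end{cor}

\begin{cor}\label{cor:fibrations}
Let $f\colon (X,B)\to Z$ be an lc-trivial fibration with $Z$ projective and $B$ vertical. Suppose that its general fibre is a Calabi--Yau $d$-fold with normal Kuranishi space, and let $Z\dashrightarrow T$ be the moduli map given by a polarization. If the closure of its image misses $\Supp E$, then $I\Mm$ is base-point-free.

In particular, if $\cS\to\cM_d$ is unramified in codimension one, then $I\Mm$ is base-point-free whatever the degenerate fibres of $f$ are.
\end{cor}

One step of the proof needs no hypothesis on deformations. It refines the known bound on denominators, which concerns a resolution of the base, to a bound on the ample model.

\begin{thm}\label{thm:index}
For every $d$ there is a positive integer $p$ with the following property. Let $(X,B)\to Z$ be an lc-trivial fibration of relative dimension $d$ with $Z$ projective and $B$ vertical, whose general fibre has canonical singularities and trivial canonical sheaf. Then $p\Mm$ is the pullback of an ample Cartier divisor on the ample model of $\Mm$.
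\end{thm}

We do not prove Conjecture \ref{conj:PS} in full. Horizontal boundaries and generically non-reduced components are not treated, and we do not know whether $E$ can be non-zero. For fibrations in Calabi--Yau manifolds the last point is the only one left. By Corollary \ref{cor:fibrations}, the conjecture holds for all of them as soon as the normalization of every smoothing component of the Kuranishi space of a Calabi--Yau variety is unramified in codimension one. This is a local condition, in which the degree of the polarization does not appear.

\medskip

\noindent\textit{Idea of the proof}. Effective freeness theorems apply to an ample divisor that dominates the canonical class. So we bound the canonical class of the moduli space instead of the fibres. Put $m=\dim\cS$. On a dense open subset, the Kodaira--Spencer map identifies the tangent bundle of $\cS$, twisted by $\lambda$, with the second Hodge piece of the transcendental cohomology. Taking determinants gives
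\[
K_{\cS}+\det F^{d-1}=(m+1)\lambda ,
\]
and $\det F^{d-1}$ is semi-positive. For smooth fibres this is the cohomological form of the classical formula for the Ricci curvature of the Weil--Petersson metric (cf.\ \cite{Lu01}).

Section \ref{sec:KS} extends this identity over $T$. The error terms have the right sign at infinity. They also have the right sign at finite distance wherever $\cS\to\cM_d$ is unramified, because limiting Hodge classes give first-order deformations of the singular fibres. Classes on a resolution are used in a similar way in \cite{Nam94,FL25}.

As a result, a power of $\lambda$ agrees, off $E$, with the lowest Hodge piece of a mixed Hodge module on $T$. Section \ref{sec:free} proves a theorem of Angehrn--Siu type \cite{AS95} for such sheaves, including at points where $T$ is not klt. It is related to Kawamata's relative freeness theorem \cite{Kaw02} and to the quasi-log version in \cite{Liu19}. It needs a bound on the Cartier index of $\lambda$ on $T$, which we obtain in Section \ref{sec:index}. That argument makes the torsion property of \cite{BFMT25} effective, using the cyclotomic estimate familiar from \cite{FM00,HLS26}.

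All constants are explicit in the rank of the transcendental cohomology (Remark \ref{rem:explicit}). The recent bound on this rank, Theorem \ref{thm:rank}, is used only to make them depend on $d$ alone.

\section{Preliminaries}

\subsection{Notations and definitions}

We use the terminology of \cite{KM98}. We write $\varphi$ for Euler's function, and put
\[
p(r):=\operatorname{lcm}\{e\geq1\mid \varphi(e)\leq r\}.
\]

\begin{defn}
Let $F$ be a projective $d$-fold with canonical singularities and $\omega_F\cong\Oo_F$, and let $\tilde F\to F$ be a resolution. We denote by $\Htr(F)\subset H^d(\tilde F,\Qq)$ the smallest rational Hodge substructure whose complexification contains the line $H^{d,0}(\tilde F)$.
\end{defn}

This structure does not depend on $\tilde F$. It is primitive, since cup product with an ample class is a morphism of Hodge structures that kills $H^{d,0}$. In a family with a simultaneous resolution, the structures $\Htr$ of the very general fibres are the fibres of a subvariation, which we call the \emph{transcendental variation}. Indeed, they are stable under the generic Mumford--Tate group and are canonically defined.

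\begin{defn}
Let $Y$ be a smooth projective variety and $D$ a simple normal crossing divisor. A \emph{unipotent variation} on $(Y,D)$ is a polarizable variation of rational Hodge structures $\Vv$ on $Y\setminus D$ with unipotent local monodromy. We write $\cV$ for its canonical extension, $F^\bullet$ for the extended Hodge filtration, and $\theta$ for the logarithmic Higgs field. We say that $\Vv$ is of \emph{Calabi--Yau type} if the deepest non-zero step of $F^\bullet$ is a line bundle. This line bundle is its \emph{Hodge bundle}.
\end{defn}

Let $(X,B)\to Z$ be as in Theorem \ref{thm:index}. We regard $\Mm$ as a b-divisor on $Z$. It depends only on the generic fibre and has the following description \cite{Amb04,Kol07}. Choose a generator $\omega$ of the canonical sheaf of the generic fibre, and a Galois alteration of $Z$ on which the transcendental variation is unipotent. Then $\Mm$ pulls back to the divisor of $\omega$, viewed as a rational section of the Hodge bundle. Changing $\omega$ changes $\Mm$ by a principal divisor.

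\subsection{Results on moduli of Calabi--Yau varieties}

A \emph{polarization} of a Calabi--Yau variety $F$ is an ample class $\ell\in\operatorname{Pic}(F)_\Qq$. Polarized Calabi--Yau $d$-folds form a separated Deligne--Mumford stack $\cM_d$, locally of finite type (cf.\ \cite[Chapter 8]{Vie95}). Since $H^1(\Oo_F)=H^2(\Oo_F)=0$, line bundles extend uniquely to infinitesimal deformations. Hence $\cM_d$ is \'etale locally $\Def(F)$, and its tangent space is $\Ext^1(\Omega^1_F,\Oo_F)$. The Hodge bundle $\lambda$ on $\cM_d$ has fibre $H^0(F,\omega_F)$.

\begin{thm}[{\cite[Theorem 1.5, Corollary 1.8 and the paragraph after it]{BFMT25}}]\label{thm:BB}
The moduli part of an lc-trivial fibration whose boundary is effective over the generic point is b-semi-ample.

Let $\cS$ be the normalization of an irreducible component of $\cM_d$, with coarse space $S$. Then $S$ is open in a normal projective variety $T$, to which $\lambda^{n}$ extends as an ample line bundle $\Oo_T(n)$ for $n$ sufficiently divisible. Let $Z$ be a projective variety and $Z^\circ\to\cS$ a morphism from a dense open subset. Then there is a smooth model $Z'$ of $Z$ with a morphism $\phi\colon Z'\to T$, such that $\Mm$ descends to $Z'$ and the natural identification over $Z^\circ$ extends to $\phi^*\Oo_T(n)\cong\Oo_{Z'}(n\Mm_{Z'})$.
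\end{thm}

Thus $T$ is the ample model of the moduli part, and it can be computed from any dense open substack of $\cS$.

\begin{thm}[{\cite[Theorem 1.1(i)]{HLS26}; see also \cite{OAI26b}}]\label{thm:rank}
For every $d$ there is an integer $B_d$ such that $\dim_\Qq\Htr(F)\leq B_d$ for every projective $d$-fold $F$ with canonical singularities and $K_F\sim0$.
\end{thm}

\subsection{Results from Hodge theory}

Let $\Vv$ be a unipotent variation on $(Y,D)$. We use the following facts from \cite{Sch73,Kaw81,CK82,CKS86}.

\begin{enumerate}
\item[(H1)] Suppose that $\Vv$ is of Calabi--Yau type. Its Hodge bundle $\lambda$ is nef. The curvature form of the Hodge metric on $\lambda$ is semi-positive, and its kernel consists of the vectors $v$ with $\theta(v)\lambda=0$. The integral of its top power is $\lambda^{\dim Y}$.
\item[(H2)] For $y\in Y$, let $W^y$ be the weight filtration of the limit mixed Hodge structure on $\cV_y$. The $\Gr^{W^y}_w\cV_y$ are polarizable rational Hodge structures, independent of local coordinates. Along each open stratum of $D$ they form unipotent variations, whose canonical extensions are the graded pieces of the restriction of $\cV$. If $y'$ lies in the closure of the stratum of $y$, then $W^y$ is a filtration of the limit at $y'$ by mixed Hodge substructures, and $W^{y'}$ induces on the limit of each $\Gr^{W^y}_w$ its own weight filtration.
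\end{enumerate}

For mixed Hodge modules we use right $\mathcal D$-modules. Fix an integer $q$. If $F_{q-1}\cN=0$, we put $S(\cN):=F_q\cN$ and call it the \emph{lowest piece} of $\cN$; it is allowed to be zero. The condition passes to subquotients, and $S$ is exact. The following facts are due to Saito \cite[2.14, 2.33, \S3]{Sai90}, \cite{Sai91}.

\begin{enumerate}
\item[(M1)] If $\cN$ lives on a projective variety $T$ and $A$ is an ample line bundle, then $H^i(T,S(\cN)\otimes A)=0$ for $i>0$. If $\pi$ is a projective morphism, then $F_{q-1}\mathcal H^0\pi_*\cN=0$ and $S(\mathcal H^0\pi_*\cN)=\pi_*S(\cN)$.
\item[(M2)] If $\cN$ is simple with support $W$ and $S(\cN)\neq0$, then $S(\cN)$ is a torsion-free $\Oo_W$-module. It equals $\pi_*(\omega_Y\otimes\mathcal E)$, where $\pi\colon Y\to W$ is a suitable log resolution and $\mathcal E$ is the deepest Hodge piece of the Deligne extension with residues in $(-1,0]$.
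\item[(M3)] Let $\Vv$ be a unipotent variation of Calabi--Yau type on $(Y,D)$ with Hodge bundle $\lambda$. For the appropriate $q$, its minimal extension has lowest piece $\omega_Y\otimes\lambda$, and its direct image from $Y\setminus D$ has lowest piece $\omega_Y(D)\otimes\lambda$.
\end{enumerate}

If $\mathcal E$ in (M2) has rank one, then $\mathcal E=\Oo_Y(\lceil L\rceil)$ for a nef $\Qq$-divisor $L$ whose fractional part has simple normal crossing support. Here $L$ is the $\Qq$-divisor that becomes the Hodge bundle on a finite cover with unipotent monodromy, and it is nef by (H1).

\section{The Cartier index of the Hodge bundle}\label{sec:index}

In this section we bound the power of the Hodge bundle that descends to its ample model. The point is that the periods of a limiting form do not change along the fibres of the contraction.

\begin{prop}\label{prop:descent}
Let a finite group $G$ act on $(Y,D)$, not necessarily faithfully. Let $\Vv$ be a $G$-equivariant unipotent variation of Calabi--Yau type, of rank $r$, with Hodge bundle $\lambda$. Let $\pi\colon Y\to T$ be a $G$-invariant morphism onto a projective variety with $(\pi_*\Oo_Y)^G=\Oo_T$. Suppose that some positive power $\lambda^n$ is, equivariantly, the pullback of a line bundle on $T$. Then so is $\lambda^{p(r)}$.
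\end{prop}

\begin{proof}
\noindent\textbf{Step 1}. We attach a space of periods to every non-zero vector of $\lambda$.

For $y\in Y$, the line $\lambda_y$ is the deepest Hodge piece of $\Gr^{W^y}_w\cV_y$ for exactly one $w$. Let $H_y\subset\Gr^{W^y}_w\cV_y$ be the smallest rational Hodge substructure containing it. For $0\neq\sigma\in\lambda_y$ put
\[
P(\sigma):=\{h(\sigma)\mid h\in\Hom_\Qq(H_y,\Qq)\}\subset\Cc .
\]
This is a non-zero $\Qq$-subspace of dimension at most $r$. We have $P(c\sigma)=cP(\sigma)$ for $c\in\Cc^*$, and $P(g\sigma)=P(\sigma)$ for $g\in G$.

Polarizable Hodge structures are semisimple and $\lambda_y$ is a line, so $H_y$ is simple. Hence $H_y$ embeds in every subquotient of $\Gr^{W^y}_w\cV_y$ in which $\sigma$ survives. Consequently $P(\sigma)$ is also the set of values at $\sigma$ of the rational functionals on any such subquotient.

\medskip

\noindent\textbf{Step 2}. Let $C\to Y$ be a morphism from a smooth connected projective curve, and let $\sigma$ be a nowhere vanishing section of $\lambda|_C$. We show that $P(\sigma(c))$ is independent of $c\in C$.

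Let $C^\circ\subset C$ be the dense open subset that maps into a single open stratum of $(Y,D)$. By (H2), $\lambda|_C$ is the Hodge bundle of a unipotent variation $\mathbb H=\Gr^W_w$ on $C^\circ$. It has degree zero, so by (H1) it is a flat unitary subbundle of $\mathbb H$ over $C^\circ$. Its local monodromies are unitary and unipotent, hence trivial, so the flat structure extends to $C$. A holomorphic section of a flat unitary line bundle on a compact curve is flat. Thus $\sigma$ lies in the complexification of the monodromy invariant part $\mathbb H^0\subset\mathbb H$.

By the theorem of the fixed part and semisimplicity, $\mathbb H^0$ is a constant direct summand of $\mathbb H$. Let $c\in C$ have image $y$. If $c\in C^\circ$, then $\mathbb H^0$ is a summand of $\Gr^{W^y}_w\cV_y$. If $c\notin C^\circ$, then $\mathbb H^0$ is a summand of $\Gr^{W^y}_w\Gr^W_w\cV_y=\Gr^W_w\Gr^{W^y}_w\cV_y$ by (H2). In both cases $\mathbb H^0$ is a subquotient of $\Gr^{W^y}_w\cV_y$ in which $\sigma(c)$ survives. By Step 1, $P(\sigma(c))$ is the set of values of the rational functionals on $\mathbb H^0$ at the constant vector $\sigma$.

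\medskip

\noindent\textbf{Step 3}. We conclude the proof.

Fix $t\in T$, and let $\tau$ be a $G$-invariant generator of $\lambda^n$ over a neighbourhood of $t$. The $n$-th roots of $\tau$ form a $\mu_n$-torsor $\tilde Y$, with a commuting action of $G$. Its fibre $\tilde Y_t$ over $t$ is projective, so its connected components are connected by chains of curves. By Step 2, $P$ is constant on each of them.

Let $\Phi$ be the union of the $G$-translates of one component, and let $\mu_e\subset\mu_n$ be the stabilizer of $\Phi$. The function $P$ is constant on $\Phi$, and its value is stable under multiplication by $\mu_e$. This value is therefore a non-zero vector space over $\Qq(\mu_e)$. Hence $\varphi(e)\leq r$, and $e$ divides $p(r)$.

Since $(\pi_*\Oo_Y)^G=\Oo_T$, the group $G$ permutes the connected components of $\pi^{-1}(t)$ transitively. Thus $\Phi\to\pi^{-1}(t)$ is a $\mu_e$-torsor, and it defines a $G$-invariant section of the finite \'etale cover $\tilde Y/\mu_e$ over $\pi^{-1}(t)$. As $\pi$ is proper, this section extends uniquely over an analytic neighbourhood of $t$. The extension is a $G$-invariant generator of $\lambda^e$. Therefore $A:=(\pi_*\lambda^{p(r)})^G$ is invertible at $t$, and $\pi^*A\to\lambda^{p(r)}$ is an isomorphism over a neighbourhood of $t$.
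\end{proof}

\section{A freeness theorem for mixed Hodge modules}\label{sec:free}

We use the following form of the Angehrn--Siu construction.

\begin{thm}[{\cite[Theorem 6.4]{Kol97}}]\label{thm:AS}
Let $(W,\Theta)$ be a projective klt pair of dimension $w>0$, let $t\in W$ be a closed point, and let $H$ be a nef and big $\Qq$-Cartier $\Qq$-divisor. Suppose that $H^{\dim V}\cdot V>\binom{w+1}{2}^{\dim V}$ for every positive-dimensional subvariety $V\ni t$. Then there is an effective $\Qq$-divisor $B\equiv H$ such that $(W,\Theta+B)$ is not klt at $t$, but is klt in a punctured neighbourhood of $t$.
\end{thm}

\begin{lem}\label{lem:pure}
Let $\pi\colon Y\to W$ be a resolution of a projective variety of dimension $w$, and let $A$ be an ample line bundle on $W$. Let $L$ be a nef $\Qq$-divisor on $Y$ whose fractional part has simple normal crossing support, and put $\cG:=\pi_*\Oo_Y(K_Y+\lceil L\rceil)$. If $\cG$ is invertible at $t\in W$, then $\cG\otimes A^k$ is globally generated at $t$ for every integer $k>\binom{w+1}2$.
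\end{lem}

\begin{proof}
We may assume that $w>0$. The algebra $\pi_*\Oo_Y$ acts on $\cG$, so it equals $\Oo_W$ at $t$. Thus $W$ is normal at $t$, and we may replace $W$ by its normalization.

Since $L+\frac14\pi^*A$ is nef and big, it is $\Qq$-linearly equivalent to an effective $\Qq$-divisor $\Gamma$ such that $(Y,\Theta)$ is klt, where $\Theta:=\lceil L\rceil-L+\Gamma$. Let $U\ni t$ be an open set on which $A$ is trivial and $\cG$ is generated by a section $u$. The divisor $\Sigma$ of $u$ on $\pi^{-1}(U)$ is effective and $\pi$-exceptional, and $K_Y+\Theta-\Sigma\sim_\Qq0$ there. Hence
\begin{equation}\label{eq:crepant}
K_Y+\Theta=\pi^*(K_U+\Theta_U)+\Sigma\quad\text{over }U,\qquad \Theta_U:=(\pi_*\Theta)|_U .
\end{equation}
Let $(W',\Theta')$ be the log canonical model of $(Y,\Theta)$ over $W$ \cite{BCHM10}. It is a projective klt pair, and by \eqref{eq:crepant} it contains $(U,\Theta_U)$ as an open subset.

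Put $c:=\binom{w+1}2+\frac14$. Since $A$ is an ample line bundle, Theorem \ref{thm:AS} applies to the pullback of $cA$ to $W'$, and gives a divisor $B$. Pull $B$ back to a common resolution of $W'$ and $Y$, and push it forward to $Y$. We obtain an effective $\Qq$-divisor $B_Y\equiv c\,\pi^*A$ that equals $\pi^*B$ over $U$. The class
\[
(K_Y+\lceil L\rceil+k\pi^*A)-(K_Y+\Theta+B_Y)\equiv\left(k-c-\tfrac14\right)\pi^*A
\]
is nef and big. Put
\[
\cG':=\pi_*\bigl(\Oo_Y(K_Y+\lceil L\rceil)\otimes\mathcal J(Y,\Theta+B_Y)\bigr)\otimes A^k\subset\cG\otimes A^k .
\]
By Nadel vanishing and the Leray spectral sequence, $H^1(W,\cG')=0$. By \eqref{eq:crepant} we have $\cG'=\mathcal J(U,\Theta_U+B)\cdot(\cG\otimes A^k)$ on $U$. So $t$ is an isolated point of the support of $(\cG\otimes A^k)/\cG'$. A generator of this quotient at $t$, extended by zero, therefore lifts to a global section of $\cG\otimes A^k$.
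\end{proof}

\begin{thm}\label{thm:free}
Let $T$ be a projective variety of dimension $m$ and $A$ an ample line bundle on $T$. Let $\cF=S(\cN)$ be the lowest piece of a mixed Hodge module on $T$. If $\cF$ is invertible at $t\in T$, then $\cF\otimes A^k$ is globally generated at $t$ for every integer $k>\binom{m+1}2$.
\end{thm}

\begin{proof}
Choose a filtration $0=\cN_0\subset\dots\subset\cN_s=\cN$ with simple quotients, and put $\cF_i:=S(\cN_i)$. Let $i$ be the least index such that $\cF_i=\cF$ near $t$. Then $\cF_{i-1}\subset\mathfrak m_t\cF$, and
\[
\cG:=\cF_i/\cF_{i-1}=S(\cN_i/\cN_{i-1})
\]
is non-zero and generated by one element at $t$. By (M2), $\cG$ is torsion-free on the support $W$ of $\cN_i/\cN_{i-1}$. So it is an invertible $\Oo_W$-module at $t$, and it has the form required in Lemma \ref{lem:pure}. Hence some section of $\cG\otimes A^k$ generates it at $t$. By (M1) we have $H^1(T,\cF_{i-1}\otimes A^k)=0$, so this section lifts to $\cF_i\otimes A^k$. The lift generates $\cF\otimes A^k$ at $t$.
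\end{proof}

\section{The Kodaira--Spencer map on the Baily--Borel compactification}\label{sec:KS}

We first turn Hodge classes into deformations.

\begin{lem}\label{lem:rho}
Let $C$ be a point or a smooth affine curve, and let $\cX\to C$ be a flat projective family of Calabi--Yau $d$-folds. Let $\mu\colon\cY\to\cX$ be a resolution that is semistable over $C$. Then there is an $\Oo_C$-linear map
\[
\rho\colon H^1\bigl(\cY,\Omega^{d-1}_{\cY/C}(\log)\bigr)\longrightarrow\Ext^1\bigl(\Omega^1_{\cX/C},\omega_{\cX/C}\bigr)
\]
with the following properties.
\begin{enumerate}
\item The classes $\rho(\beta)$ and $\beta$ agree on the open set where $\mu$ is an isomorphism and $\cX\to C$ is smooth.
\item If $C$ is a point, then $\rho(\beta)\cdot v=\beta\cdot\mu^*v$ in $H^d(\cX,\omega_\cX)=H^d(\cY,\omega_\cY)$ for all $v\in H^{d-1}(\cX,\Omega^1_\cX)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Omega^{d}_{\cY/C}(\log)=\omega_{\cY/C}$, so a class $\beta$ defines an extension
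\[
0\to\omega_{\cY/C}\to\mathcal B\to\Omega^1_{\cY/C}(\log)\to0 .
\]
The total space $\cX$ has canonical singularities, so $\mu_*\omega_{\cY/C}=\omega_{\cX/C}$. Moreover $R^i\mu_*\omega_{\cY/C}=0$ for $i>0$, by Grauert--Riemenschneider vanishing. Hence the sequence stays exact under $\mu_*$. Let $\rho(\beta)$ be the pullback of the resulting extension along $\Omega^1_{\cX/C}\to\mu_*\Omega^1_{\cY/C}(\log)$. Property (1) is clear, and (2) is the naturality of the connecting homomorphism.
\end{proof}

\begin{lem}\label{lem:injective}
Let $F$ be a Calabi--Yau $d$-fold and $\mu\colon\tilde F\to F$ a resolution. Then $\rho$ is injective on $\Htr(F)^{d-1,1}$.
\end{lem}

\begin{proof}
Since $F$ has rational singularities, the map $H^d(F,\Cc)\to H^d(F,\Oo_F)=H^d(\tilde F,\Oo_{\tilde F})$ is surjective (cf.\ \cite{KK10}). So the Hodge substructure $\mu^*H^d(F,\Qq)$ contains $\Htr(F)$.

Let $u\in\Htr(F)^{1,d-1}$, and write $u=\mu^*u'$ with $u'\in H^d(F,\Cc)$. The image of $u'$ in $H^d(F,\Oo_F)$ is zero. Hence its image in the hypercohomology of the complex $[\Oo_F\to\Omega^1_F]$ comes from a class $v\in H^{d-1}(F,\Omega^1_F)$. On $\tilde F$ the Hodge--de Rham spectral sequence degenerates, so $\mu^*v=u$.

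If $\beta\in\Htr(F)^{d-1,1}$ and $\rho(\beta)=0$, then $\beta\cdot u=0$ for all such $u$, by Lemma \ref{lem:rho}(2). Taking $u=\bar\beta$, the Hodge--Riemann relations give $\beta=0$.
\end{proof}

Let $\cS$, $S$ and $T$ be as in Theorem \ref{thm:main} and Theorem \ref{thm:BB}, and put $m:=\dim\cS$. Choose a dense open substack $\cS^\circ\subset\cS$ that is smooth, is open in $\cM_d$, and over which the functorial resolution of the universal family is smooth. Let $\Vv$ be the transcendental variation on $\cS^\circ$, and let $r$ be its rank.

\begin{prop}\label{prop:KS}
After shrinking $\cS^\circ$, the Higgs field
\[
\theta\colon T_{\cS^\circ}\otimes\lambda\longrightarrow\Gr_F^{d-1}\cV
\]
is an isomorphism, and up to sign its inverse is $\rho$. In particular, $F^{d-1}\cV$ has rank $m+1$, and $2m+2\leq r$.
\end{prop}

\begin{proof}
At a point $F$ of $\cS^\circ$ the tangent space is $\Ext^1(\Omega^1_F,\Oo_F)$. Let $U\subset F$ be the smooth open set over which $\tilde F\to F$ is an isomorphism. Its complement has codimension at least two and $F$ is normal, so a first-order deformation of $F$ that is trivial on $U$ is trivial. Thus the tangent space embeds in $H^1(U,T_U)$.

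By Griffiths' formula, $\theta(v\otimes\omega)$ is the contraction of $\omega$ with the Kodaira--Spencer class of $\tilde F$ in the direction $v$. On $U$ that class agrees with the one of $F$. Lemma \ref{lem:rho}(1) now gives $\rho\circ\theta=\pm\mathrm{id}$. At a very general point the fibre of $\Vv$ is $\Htr(F)$, so $\rho$ is injective on $\Gr_F^{d-1}\cV$ there by Lemma \ref{lem:injective}. Hence $\theta$ is generically an isomorphism.

Finally, the Hodge types $(d,0)$, $(d-1,1)$, $(1,d-1)$ and $(0,d)$ are distinct for $d\geq3$. This gives $2m+2\leq r$.
\end{proof}

\begin{setup}\label{setup}
After shrinking $\cS^\circ$ again, choose a connected finite \'etale Galois cover $Y^\circ\to\cS^\circ$, with group $G$, such that $Y^\circ$ is an affine variety and a lattice in $\Vv$ becomes trivial modulo $3$ on it. Choose a $G$-equivariant smooth projective compactification $Y$ of $Y^\circ$, with simple normal crossing boundary $D$, that admits a morphism $\pi\colon Y\to T$. Then $\Vv$ is a $G$-equivariant unipotent variation on $(Y,D)$, and $Y/G\to T$ is birational. By Theorem \ref{thm:BB}, a power of its Hodge bundle $\lambda$ is the pullback of $\Oo_T(n)$.

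The determinant of $\theta\colon T_Y(-\log D)\otimes\lambda\to\Gr^{d-1}_F\cV$ vanishes along an effective $G$-invariant divisor $R$ supported on $D$. It gives an equivariant isomorphism
\begin{equation}\label{eq:K}
\omega_Y(D)\otimes\det F^{d-1}\cV\;\cong\;\lambda^{m+1}(R).
\end{equation}
For a prime divisor $P\subset T$, the prime divisors of $Y$ that dominate $P$ form a single $G$-orbit. Let $D_P$ be one of them. Let $e_P$ be the ramification index of $\pi$ along $D_P$, and let $r_P$ be the coefficient of $D_P$ in $R$.
\end{setup}

\begin{prop}\label{prop:orders}
Let $P\subset T$ be a prime divisor.
\begin{enumerate}
\item If $P\cap S=\emptyset$, then $r_P=0$.
\item If $P\cap S\neq\emptyset$ and $\cS\to\cM_d$ is unramified at the generic point of the divisor over $P$, then $r_P\leq e_P$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $D_P\subset D$. Let $y\in D_P$ be a general point, and let $N$ be the logarithm of the monodromy around $D_P$. Let $\gamma\colon(C,0)\to(Y,y)$ be a smooth affine pointed curve with $\gamma(C\setminus0)\subset Y^\circ$, and let $s$ be a parameter at $0$. We freely shrink $C$ and replace it by finite covers.

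\medskip

\noindent\textbf{Step 1}. We show that $P$ meets $S$ if $N\lambda_y=0$. For smooth fibres this is the finite distance criterion of \cite{Wan97,Tos15}.

After a base change, the polarized family over $C\setminus0$ extends to a family $\cX\to C$ such that $(\cX,\cX_0)$ is lc, $\omega_{\cX/C}$ is trivial, and the polarization is relatively ample \cite{KX20}. A generator $\omega$ of $\omega_{\cX/C}$ generates $\gamma^*\lambda$. Since $N\lambda_y=0$, Schmid's norm estimates show that $\int_{\cX_s}|\omega|^2$ is bounded as $s\to0$.

Suppose that $(\cX,\cX_0)$ is not plt, and pass to a semistable log resolution. By the connectedness theorem, $\omega\wedge ds/s$ has poles along two components of the central fibre that meet. Near a general point of their intersection the integral is at least a positive multiple of $-\log|s|$, a contradiction.

So $\cX_0$ is klt with trivial canonical sheaf, hence canonical. The numbers $h^i(\Oo_{\cX_s})$ are constant by \cite{KK10}, so $\cX_0$ is a Calabi--Yau variety. Thus $C$ maps to $\cM_d$, and hence to $\cS$. It follows that $\pi(y)\in P\cap S$.

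\medskip

\noindent\textbf{Step 2}. We prove (1).

By Step 1 we have $N\lambda_y\neq0$. Let $w$ be the weight for which $\lambda|_{D_P}$ is the Hodge bundle of $\Gr^W_w$. The map $D_P\to P$ is generically finite, so $\lambda|_{D_P}$ is big. By (H1), the Higgs field of $\Gr^W_w$ is injective on $T_{D_P}\otimes\lambda$ at the general point $y$.

Let $z$ be a local equation of $D_P$ and $\sigma$ a local generator of $\lambda$. Suppose that $a\,z\partial_z+v$, with $a\in\Cc$ and $v$ tangent to $D_P$, lies in the kernel of $\theta$ at $y$. After rescaling $a$, this means that $aN\sigma+\nabla_v\sigma\in\lambda_y$. Both terms lie in $W_w$, and $N\sigma\in W_{w-2}$. Projecting to $\Gr^W_w$ gives $v=0$. Then $aN\sigma\in\lambda_y$. As $N$ is nilpotent and $N\sigma\neq0$, we get $a=0$. Hence $\theta$ is an isomorphism at $y$, and $r_P=0$.

\medskip

\noindent\textbf{Step 3}. We prove (2).

After a base change, $C\setminus0\to\cS^\circ$ extends to a morphism $\gamma_\cS\colon C\to\cS$. Let $\gamma_\cM$ be its composition with $\cS\to\cM_d$, and let $\cX\to C$ be the corresponding family. After another base change, the given resolution over $C\setminus0$ extends to a semistable resolution $\cY\to\cX$.

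By Steenbrink's theorem \cite{Ste76}, the sections of $\gamma^*\Gr_F^{d-1}\cV$ form a direct summand of $H^1(\cY,\Omega^{d-1}_{\cY/C}(\log))$, and a generator of $\omega_{\cX/C}$ generates $\gamma^*\lambda$. Let $\beta$ be a section of $\gamma^*(\Gr_F^{d-1}\cV\otimes\lambda^{-1})$. By Lemma \ref{lem:rho} it gives an extension
\[
0\to\Oo_\cX\to\mathcal B\to\Omega^1_{\cX/C}\to0 .
\]
The pullback of this extension along the differential $\Oo_\cX\to\Omega^1_{\cX/C}$ is the structure sheaf of a flat deformation of $\cX$ over $C\times\operatorname{Spec}\Cc[\epsilon]/(\epsilon^2)$. The polarization extends to it. We thus obtain an element of $\Hom(\gamma_\cM^*\Omega_{\cM_d},\Oo_C)$, which over $C\setminus0$ is $\pm\theta^{-1}(\beta)$ by Proposition \ref{prop:KS}.

As $y$ is general, $\cS$ is smooth and unramified over $\cM_d$ at $\gamma_\cS(0)$. So $\gamma_\cM^*\Omega_{\cM_d}\to\gamma_\cS^*\Omega_\cS$ is surjective. It is an isomorphism over $C\setminus0$, so its kernel is torsion. Therefore $\Hom(\gamma_\cM^*\Omega_{\cM_d},\Oo_C)=\gamma_\cS^*T_\cS$, and we have shown that
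\[
\theta^{-1}\bigl(\gamma^*(\Gr_F^{d-1}\cV\otimes\lambda^{-1})\bigr)\subset\gamma_\cS^*T_\cS .
\]

Let $\mathcal P\subset\cS$ be the reduced divisor over $P$. Both $(Y,D)$ and $(\cS,\mathcal P)$ are log \'etale over $(T,P)$ at the points in question, so $\gamma^*T_Y(-\log D)=\gamma_\cS^*T_\cS(-\log\mathcal P)$. This lattice has colength $\ord_0\gamma_\cS^*\mathcal P$ in $\gamma_\cS^*T_\cS$. Hence
\[
r_P\cdot\ord_0\gamma^*D_P=\ord_0\gamma^*\det\theta\leq\ord_0\gamma_\cS^*\mathcal P\leq\ord_0(\pi\gamma)^*P=e_P\cdot\ord_0\gamma^*D_P .\qedhere
\]
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use Set-up \ref{setup} and put $p:=p(r)$.

\medskip

\noindent\textbf{Step 1}. We define $A$ and $E$.

By Proposition \ref{prop:descent}, $\lambda^p=\pi^*A$ for a line bundle $A$ on $T$. A power of $A$ is $\Oo_T(n)$ for some $n$, so $A$ is ample and represents $p\lambda$. The pullback of $A$ to $\cS$ is $\lambda^p$, because this holds over $\cS^\circ$, a power of the isomorphism extends, and $\cS$ is normal.

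Let $D_1$ be the reduced divisor supported on $R$, and put $D_0:=D-D_1$. Define
\[
\mathcal A:=\bigl(\pi_*\Oo_Y(R-D_1)\bigr)^G,\qquad E:=\sum_{P:\ r_P>0}\left\lfloor\frac{r_P-1}{e_P}\right\rfloor P .
\]
Since $R-D_1\geq0$, we have $\Oo_T\subset\mathcal A\subset\Oo_T(E)$. In particular $\mathcal A=\Oo_T$ outside $\Supp E$.

If $P$ is a component of $E$, then $r_P>e_P$. By Proposition \ref{prop:orders}, $P$ meets $S$, and $\cS\to\cM_d$ is ramified along the divisor over $P$. The ramification locus is closed, and $\cS\to\cM_d$ is unramified over the normal points of $\cM_d$. This proves (2).

\medskip

\noindent\textbf{Step 2}. We realize a twist of $\mathcal A$ as the lowest piece of a mixed Hodge module.

Write $m+1+j=pb$ with $j\geq0$ and $1\leq b\leq m+1$. By Proposition \ref{prop:KS}, the unipotent variation
\[
\Vv':=\Bigl(\bigwedge\nolimits^{m+1}\Vv\Bigr)\otimes\Vv^{\otimes j}
\]
is of Calabi--Yau type, with Hodge bundle $\lambda':=\det F^{d-1}\cV\otimes\lambda^j$. Let $\cN'$ be its minimal extension to $Y$, and let $\cN'(*D_0)$ be the localization of $\cN'$ along $D_0$. This is a mixed Hodge submodule of the direct image $\cN'(*D)$.

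By strictness and (M3), the lowest piece of $\cN'(*D_0)$ consists of those sections of $\omega_Y(D)\otimes\lambda'$ that lie in $\omega_Y\otimes\lambda'$ away from $D_0$. Together with \eqref{eq:K}, this gives equivariant isomorphisms
\[
S\bigl(\cN'(*D_0)\bigr)=\omega_Y(D_0)\otimes\lambda'\cong\lambda^{m+1+j}(R-D_1)=\pi^*A^b(R-D_1).
\]
Let $\cN$ be the $G$-invariant direct summand of $\mathcal H^0\pi_*\bigl(\cN'(*D_0)\bigr)$. By (M1), $S(\cN)=\mathcal A\otimes A^b$.

\medskip

\noindent\textbf{Step 3}. We conclude the proof.

The sheaf $S(\cN)$ is invertible outside $\Supp E$. By Theorem \ref{thm:free}, $\mathcal A\otimes A^k$ is globally generated there for $k>b+\binom{m+1}2$, and in particular for $k>\binom{m+2}2$. Its sections are sections of $A^k(E)$.

By Theorem \ref{thm:rank} and Proposition \ref{prop:KS}, we have $2m+2\leq r\leq B_d$. Hence (1) holds with
\[
I(d):=p(B_d)\cdot\left(\binom{\lfloor B_d/2\rfloor+1}{2}+1\right).\qedhere
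\]
\end{proof}

\begin{rem}\label{rem:explicit}
For a given component, the proof shows that one may take $I=p(r)\bigl(\binom{m+2}2+1\bigr)$, without using Theorem \ref{thm:rank}. If the general member is smooth, then $m$ is the Hodge number $h^{d-1,1}$ and $r$ is at most the middle Betti number.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:families}]
A relatively ample class gives a morphism from $Z$ to the normal locus of $\cM_d$. Its image lies on a single component, which is generically reduced, so it lifts to $\cS$. By Theorem \ref{thm:main}(2), the induced morphism $\phi\colon Z\to T$ misses $\Supp E$. The line bundle $(f_*\omega_{X/Z})^{\otimes I}$ is the pullback of $I\lambda$, and it is generated by the pullbacks of the sections given by Theorem \ref{thm:main}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fibrations}]
As in the previous proof, a dense open subset of $Z$ maps to $\cS$. Let $\phi\colon Z'\to T$ be as in Theorem \ref{thm:BB}, and let $A$ and $p$ be as in the proof of Theorem \ref{thm:main}. The pullback of a general rational section $\tau$ of $A$ has the form $g\,\omega^{p}$, where $\omega$ is the form defining $\Mm$ and $g\in\Cc(Z)^*$. By Theorem \ref{thm:BB}, the $\Qq$-divisors $\phi^*\operatorname{div}\tau$ and $p\Mm_{Z'}+\operatorname{div}g$ have equal multiples, so they are equal. Hence $I\Mm_{Z'}$ is Cartier and linearly equivalent to $\phi^*(I\lambda)$.

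If $\phi(Z')$ misses $\Supp E$, this divisor is free by Theorem \ref{thm:main}(1). If $\cS\to\cM_d$ is unramified in codimension one, then $E=0$ by Theorem \ref{thm:main}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Choose a Galois alteration $Y\to Z$, with group $G$, on which the transcendental variation is unipotent. By Theorem \ref{thm:BB}, its Hodge bundle is semi-ample, and a power of it is pulled back from the ample model of $\Mm$. The variation has rank at most $B_d$ by Theorem \ref{thm:rank}. Proposition \ref{prop:descent} now gives the assertion with $p=p(B_d)$.
\end{proof}

\begin{rem}
For $d=3$, the assumption on the Kuranishi space of the general fibre in Corollary \ref{cor:fibrations} can always be arranged. Replacing the generic fibre by a terminalization does not change $\Mm$, and a terminal Calabi--Yau threefold has unobstructed deformations \cite{Nam94}.
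\end{rem}

\end{document}
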